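\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Bilinear sums with modular square roots]{A short proof of Baier's bound for bilinear sums\\ with modular square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baier bounded bilinear exponential sums with square roots to an arbitrary modulus by means of additive energies and the geometry of numbers. We give a short elementary proof, based on one application of Dirichlet's approximation theorem and the divisor bound. It treats all moduli alike, and it improves one exponent in the saving from $1/4$ to $1/3$.
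\end{abstract}

\maketitle

\section{Introduction}

Let $r,j$ be coprime positive integers and write $e(\xi)=e^{2\pi i\xi}$. For complex sequences $\alpha=(\alpha_l)$, $\beta=(\beta_m)$ and a real function $f$, put
\[
\Sigma=\sum_{|l|\le L}\ \sum_{1\le m\le M}\ \sum_{\substack{x\bmod r\\ x^2\equiv jm\ (\mathrm{mod}\ r)}}
\alpha_l\beta_m\, e\Bigl(\frac{lx}{r}+lf(m)\Bigr).
\]
Implied constants depend only on $\eps>0$, which is arbitrary and may change from line to line. The trivial bound is $\Sigma\ll r^\eps L^{1/2}M\|\alpha\|_2\|\beta\|_\infty$. The main theorem of \cite{B1} is the following.

\begin{theoremA}[{Baier \cite[Theorem 2]{B1}}]
Let $1\le L,M\le r$. Let $f\colon[1,M]\to\R$ be continuously differentiable with $|f'|\le F\le 1/L$, and let $H$ be an integer with $1\le H\le\min\{1/(LF),M\}$. Then
\[
\Sigma\ll\bigl(H^{-1/2}L^{1/2}M+H^{1/4}L^{1/4}M+H^{-1/4}L^{1/4}M^{3/4}r^{1/4}\bigr)
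\|\alpha\|_2\|\beta\|_\infty r^\eps .
\]
\end{theoremA}

\subsection*{Previous work}
Baier uses Weyl differencing and Poisson summation to reduce Theorem~A to counting close pairs of square roots, and he bounds that count by an additive energy. Most of the work lies in the energy estimate \cite[Theorem 4]{B1}, which extends results for prime moduli of Dunn, Kerr, Shparlinski and Zaharescu \cite{DKSZ} and of Kerr, Shkredov, Shparlinski and Zaharescu \cite{KSSZ}. Its proof uses Minkowski's second theorem and the Betke--Henk--Wills inequality. It distinguishes three cases according to the successive minima of a lattice. Composite moduli require factorizations $r=\tilde rt^2u$ and a further case $\tilde r=1$.

I know of no other proof of Theorem~A. The later unconditional bounds for $\Sigma$ in \cite{B2}, obtained from complete exponential sums for odd squarefree moduli and prime squares, are nontrivial only for $M>r^{1/2}$ and do not imply it. The large sieve for square moduli, which motivated \cite{B1}, has since been improved by a different method \cite{BCLZ}.

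\subsection*{What is new}
We prove the following stronger statement directly.

\begin{theorem}\label{main}
Let $L\ge1$ and $1\le H\le M\le r$. Let $f$ be a real function on the integers in $[1,M]$ such that
\begin{equation}\label{slow}
|f(m)-f(m')|\le 1/L\qquad\text{whenever }|m-m'|<H.
\end{equation}
Put $\kappa=\min\{1,\,r/(HLM)\}$. Then
\begin{equation}\label{bound}
\Sigma\ll L^{1/2}M\Bigl(H^{-1/2}+\Bigl(1+\frac{H^2M}{r}\Bigr)^{1/4}\kappa^{1/3}\Bigr)
\|\alpha\|_2\|\beta\|_\infty r^\eps .
\end{equation}
\end{theorem}

\begin{proof}[Deduction of Theorem A]
The mean value theorem gives \eqref{slow}. Since $\kappa^{1/3}\le\kappa^{1/4}\le (r/(HLM))^{1/4}$, we have
\[
\Bigl(1+\frac{H^2M}{r}\Bigr)^{1/4}\kappa^{1/3}\le\Bigl(\frac HL\Bigr)^{1/4}+\Bigl(\frac r{HLM}\Bigr)^{1/4}.
\]
Inserting this in \eqref{bound} gives exactly the three terms of Theorem~A.
\end{proof}

For example, when $f=0$ and $L=M=r^{1/2}$, the choice $H=r^{1/4}$ saves $r^{1/12}$ over the trivial bound, where Theorem~A saves $r^{1/16}$.

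The proof needs no energy estimate, successive minima, Weyl differencing or Poisson summation. We count the pairs of roots with a given small difference $d$, and make two observations.
\begin{enumerate}
\item One rational approximation attaches two integers $t,z$ to $d$. The count is large only if $t|z|$ is small, and $t,z$ nearly determine $d$. The sum over $d$ therefore reduces to a harmonic sum. This replaces the three lattice cases.
\item A common factor $g=\gcd(d,r)$ costs a factor $g$ if treated trivially. It also shortens two ranges by a factor $g$, which exactly repays the loss. So composite moduli need no separate analysis.
\end{enumerate}

Several ingredients are borrowed. The reduction to close pairs is Baier's, although we carry it out by the argument of Gallagher's lemma \cite{G}. The passage from a difference of roots to a quadratic congruence comes from \cite{DKSZ}, as does the principle that a popular difference is tied to a fraction of small height. The factorization in Lemma~\ref{roots} is standard and also appears in \cite{KSSZ,B1}. Using the pigeonhole principle to turn a congruence in a box into a few equations is a familiar device; see for instance \cite{CG,CGOS}.

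\subsection*{Tools}
We write $\|\xi\|$ for the distance from $\xi$ to $\Z$, and $\tau$ for the divisor function. Besides the inequalities of Cauchy--Schwarz, H\"older and Bessel, we quote only the bound $\tau(n)\ll n^\eps$ and Dirichlet's theorem \cite[Chapter I, Theorem 1A]{S}: \emph{for real $\theta$ and real $A>1$ there are coprime integers $p,a$ with $1\le a<A$ and $|a\theta-p|\le1/A$.} We also note that $\gcd(n,q)\le\sum_{g\mid q,\ g\mid n}g$ gives
\begin{equation}\label{gcd}
\sum_{1\le n\le Y}\gcd(n,q)\le\tau(q)Y,\qquad
\sum_{1\le n\le q}\frac{\gcd(n,q)}{n}\le\tau(q)(1+\log q).
\end{equation}

\section{Points on a modular parabola}

For an integer $a\ge1$, let $a^*$ be the least positive integer whose square is divisible by $a$. Then $a^*\le a$, and prime factorization shows that $a\mid v^2$ if and only if $a^*\mid v$.

\begin{lemma}\label{roots}
The solutions of $u^2\equiv c\pmod a$ lie in at most $\tau(a)$ classes modulo $a^*$, and in at most $2\tau(a)\gcd(a,c)^{1/2}$ classes modulo $a$.
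\end{lemma}

\begin{proof}
Fix a solution $u_0$. Every solution $u$ satisfies $a\mid(u-u_0)(u+u_0)$. Hence, for one of the $\tau(a)$ factorizations $a=a_1a_2$,
\[
u\equiv u_0\pmod{a_1},\qquad u\equiv-u_0\pmod{a_2}.
\]
Two solutions $u,u'$ with the same factorization satisfy $a\mid(u-u')^2$, which proves the first claim. A factorization that occurs accounts for at most $v=\gcd(a_1,a_2)$ classes modulo $a$. Since $v\mid 2u_0$ and $v^2\mid a$, we have $v^2\mid\gcd(a,4c)$, which proves the second claim.
\end{proof}

\begin{lemma}\label{parabola}
Let $q,\mu,\lambda$ be integers with $\gcd(\mu,q)=1$, and let $U,V>0$ and $1<A\le q$. Let $J$ be the number of integer points $(u,n)\in[0,U]\times[0,V]$ with
\[
n\equiv\mu u^2+\lambda\pmod q.
\]
Then there are integers $t,z$ with $1\le t,|z|\le q$ and $z\equiv\mu t^2\pmod q$ such that
\[
J\ll q^\eps\Bigl(1+\frac{AV}{q}+\frac{U^2}{A}\Bigr)\Bigl(1+\Bigl(\frac{UV}{t|z|}\Bigr)^{1/3}\Bigr).
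\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem for $\mu/q$, there are coprime $p,a$ with $1\le a<A$ such that $b=a\mu-pq$ satisfies $|b|\le q/A$. We have $b\ne0$, because $a<q$ and $\gcd(\mu,q)=1$. Put
\[
t=a^*,\qquad z=b\,\frac{t^2}{a}=\mu t^2-pq\,\frac{t^2}{a}.
\]
Then $z\equiv\mu t^2\pmod q$, $t\le a\le q$ and $1\le|z|\le a|b|\le q$.

For a point counted by $J$, write $n=\mu u^2+\lambda-kq$ with $k\in\Z$. Then
\begin{equation}\label{lift}
an-bu^2=a\lambda+qc,\qquad\text{where } c=pu^2-ak.
\end{equation}
The left side lies in a fixed interval of length $aV+|b|U^2$. So the integer $c$ takes at most $1+AV/q+U^2/A$ values.

Fix $c$. Then $u$ determines $n$. Also $pu^2\equiv c\pmod a$ with $\gcd(p,a)=1$, so by Lemma~\ref{roots} the values of $u$ lie in at most $\tau(a)\ll q^\eps$ classes modulo $t$. Suppose that two points $(u,n)$, $(u',n')$ have $|u-u'|=Kt$. Then $K\le U/t$. By \eqref{lift} and $u,u'\ge0$ we also have
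\[
|z|K^2=\frac{|b|}{a}(u-u')^2\le\frac{|b|}{a}\,|u^2-u'^2|=|n-n'|\le V.
\]
Thus $K^3\le UV/(t|z|)$, and each class contains at most $1+(UV/(t|z|))^{1/3}$ values of $u$.
\end{proof}

\section{Close pairs of square roots}

Let $1\le H\le M\le r$. Let $X$ be the set of $x\in\Z/r\Z$ such that $x^2\equiv jm\pmod r$ for some integer $m\in[1,M]$. This $m$ is unique, and we denote it by $m_x$. Put
\[
T=1+H\sqrt{M/r}.
\]

\begin{proposition}\label{pairs}
For $D>0$, let $N(D)$ be the number of pairs $(x,y)\in X^2$ with $0<m_y-m_x<H$ and $\|(y-x)/r\|\le D/r$. Then
\[
N(D)\ll r^\eps\, T\bigl(D+D^{2/3}(HM)^{1/3}\bigr).
\]
\end{proposition}

\begin{proof}
For such a pair, let $d\in(-r/2,r/2]$ be the integer congruent to $y-x$, so that $0<|d|\le D$. Put $h=m_y-m_x$ and $n=2(m_x+m_y)\le4M$. Then
\begin{equation}\label{identities}
d(x+y)\equiv jh,\qquad (x+y)^2+d^2\equiv jn\pmod r.
\end{equation}
As $\tau(r)\ll r^\eps$, it suffices to count the pairs with a fixed value of $g=\gcd(d,r)$. The first congruence shows that $g\mid h$, so we may assume $g<H$. Write
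\[
r=gq,\qquad d=gw,\qquad h=gu.
\]
The possible values of $w$ form a set $W$ of at most $2D/g$ integers, which are distinct units modulo~$q$.

Fix $w\in W$, and let bars denote inverses modulo $q$. The first congruence in \eqref{identities} gives $x+y\equiv j\bar wu\pmod q$, and the second then gives
\[
n\equiv j\bar w^2u^2+\bar jd^2\pmod q.
\]
Each solution $(u,n)$ comes from at most $2g$ pairs $(x,y)$, since $y\equiv x+d$ and $d(2x+d)\equiv jgu\pmod r$, with $\gcd(2d,r)\le2g$. Apply Lemma~\ref{parabola} with
\[
U=H/g,\qquad V=4M,\qquad A=U\sqrt{r/M}.
\]
Here $1<A\le q$, because $g<H\le M\le r$. Moreover $AV/q=4H\sqrt{M/r}$ and $U^2/A\le H\sqrt{M/r}$. So the number of pairs belonging to $w$ is
\begin{equation}\label{onew}
\ll r^\eps gT\Bigl(1+\Bigl(\frac{HM}{g}\Bigr)^{1/3}(t_w|z_w|)^{-1/3}\Bigr),
\end{equation}
where $1\le t_w,|z_w|\le q$ and $z_ww^2\equiv jt_w^2\pmod q$.

Given $t$ and $z$, the congruence $zw^2\equiv jt^2\pmod q$ determines the unit $w^2$ modulo $q/\gcd(z,q)$. By Lemma~\ref{roots}, it therefore has at most $2\tau(q)\gcd(z,q)$ solutions $w\in W$. Hence, by \eqref{gcd},
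\[
\sum_{w\in W}\frac1{t_w|z_w|}\le2\tau(q)\sum_{1\le t\le q}\frac1t\sum_{1\le|z|\le q}\frac{\gcd(z,q)}{|z|}\ll r^\eps .
\]
H\"older's inequality now gives $\sum_{w\in W}(t_w|z_w|)^{-1/3}\ll r^\eps(D/g)^{2/3}$. The sum of \eqref{onew} over $w\in W$ is therefore
\[
\ll r^\eps gT\Bigl(\frac Dg+\Bigl(\frac{HM}{g}\Bigr)^{1/3}\Bigl(\frac Dg\Bigr)^{2/3}\Bigr)
=r^\eps\, T\bigl(D+D^{2/3}(HM)^{1/3}\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $\|\alpha\|_2=\|\beta\|_\infty=1$. By Lemma~\ref{roots} and \eqref{gcd},
\begin{equation}\label{diagonal}
\#X\le\#\{(x,y)\in X^2: m_x=m_y\}\le4\tau(r)^2\sum_{1\le m\le M}\gcd(m,r)\ll r^\eps M.
\end{equation}
In particular $|\Sigma|\le(3L)^{1/2}\,\#X\ll r^\eps L^{1/2}M$, which proves \eqref{bound} when $\kappa=1$. So assume that $\kappa=r/(HLM)<1$.

Put $\theta_x=x/r+f(m_x)\in\R/\Z$. Partition $X$ into at most $2M/H$ blocks $B$ according to the value of $\lceil m_x/H\rceil$. Within a block we have $|m_x-m_y|<H$. By Cauchy--Schwarz,
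\begin{equation}\label{cauchy}
|\Sigma|^2\le\frac{2M}{H}\sum_B\sum_{|l|\le L}|S_B(l)|^2,\qquad\text{where }
S_B(l)=\sum_{x\in B}\beta_{m_x}e(l\theta_x).
\end{equation}

Let $\chi$ be the indicator function of the arc $\|\xi\|\le1/(4L)$ in $\R/\Z$. Its Fourier coefficients are $\widehat\chi(0)=1/(2L)$ and $\widehat\chi(l)=\sin(\pi l/(2L))/(\pi l)$ for $l\neq0$. Hence $\widehat\chi(l)\ge1/(\pi L)$ for $|l|\le L$. The function $\phi(\xi)=\sum_{x\in B}\beta_{m_x}\chi(\xi+\theta_x)$ has Fourier coefficients $\widehat\chi(l)S_B(l)$. Applying Bessel's inequality and expanding the square, we get
\[
\sum_{|l|\le L}|S_B(l)|^2\le\pi^2L^2\int_0^1|\phi(\xi)|^2\,d\xi
\le\frac{\pi^2L}{2}\,\#\Bigl\{(x,y)\in B^2:\|\theta_x-\theta_y\|\le\frac1{2L}\Bigr\}.
\]
By \eqref{slow}, each pair on the right satisfies $\|(y-x)/r\|\le2/L$. Over all blocks, the pairs with $m_x\ne m_y$ thus number at most $2N(D)$, where $D=2r/L=2\kappa HM$. The pairs with $m_x=m_y$ are bounded by \eqref{diagonal}. Proposition~\ref{pairs} and $\kappa<1$ give $N(D)\ll r^\eps THM\kappa^{2/3}$, so \eqref{cauchy} yields
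\[
|\Sigma|^2\ll r^\eps\,\frac{LM}{H}\bigl(M+THM\kappa^{2/3}\bigr)
=r^\eps LM^2\bigl(H^{-1}+T\kappa^{2/3}\bigr).
\]
Since $T\ll(1+H^2M/r)^{1/2}$, taking square roots proves \eqref{bound}. \qed

\begin{remark}
The term $D^{2/3}(HM)^{1/3}$ in Proposition~\ref{pairs} is attained. For an integer $K\ge2$ take $j=1$, $r=K^6$, $H=M=K^2$ and $D=K$. Then $T=2$ and $D^{2/3}(HM)^{1/3}=K^2$, while $N(D)$ counts all $K(K-1)/2$ pairs with $1\le x<y\le K$.
\end{remark}

\end{document}
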